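# A short proof that quadratic differentials are stability conditions for perverse schobers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Haiden and Qiu showed that, for a perverse schober with a positive arc system kit, a space of framed quadratic differentials is a union of components of a space of stability conditions. We give a short proof from the definitions. It uses no mutation of schobers, no stratification of the moduli space and no wall-crossing. It also covers closed surfaces with one marked point, which were excluded before.

## 1. Introduction

Let $\mathbf S_{\mathbf w}$ be a weighted marked surface with an S-graph $\mathbb S$. Fix a perverse schober on the extended graph of $\mathbb S$ and a positive arc system kit. Let $\mathcal C$ be the thick subcategory of global sections generated by the objects attached to the edges of $\mathbb S$. The definitions are recalled in §2.

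**Theorem.** *Every S-graph $T$ of $\mathbf S_{\mathbf w}$ determines a finite heart $\mathcal H_T\subset\mathcal C$, whose simple objects are indexed by the edges of $T$. There is a rotation-equivariant map*
$$\Phi\colon \operatorname{FQuad}(\mathbf S_{\mathbf w})\to\operatorname{Stab}(\mathcal C)$$
*that sends a saddle-free differential with S-graph $T$ to the stability condition with heart $\mathcal H_T$ and central charge given by the periods. It maps each connected component biholomorphically onto a connected component. Two components have the same image if and only if the same S-graphs occur in them.*

The space $\operatorname{FQuad}^S(\mathbf S_{\mathbf w})$ is obtained by identifying exactly such components. So $\Phi$ induces a biholomorphism from $\operatorname{FQuad}^S(\mathbf S_{\mathbf w})$ onto a union of components of $\operatorname{Stab}(\mathcal C)$. This is the main theorem of Christ, Haiden and Qiu [CHQ, Theorem 1.2].

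**Previous work.** Bridgeland and Smith [BS] proved the correspondence for simple zeros and 3-Calabi–Yau categories, and King and Qiu [KQ] gave a framed version. Barbieri, Möller, Qiu and So [BMQS] treated higher-order zeros. Haiden, Katzarkov and Kontsevich [HKK] treated topological Fukaya categories by classifying their objects. Their result was transferred to other categories in [H] and [CHQ2].

For general schobers, the only proof I know is that of [CHQ]. It has two parts.

1. It puts schobers in a local normal form and transports schobers, kits and arc objects along flips. It then matches flips with tilts, with a separate case for monogons.
2. Following [BS] and [BMQS], it stratifies the moduli space by numbers of saddle and recurrent trajectories. It extends the map one stratum at a time, using the theorem that "walls have ends".

**What is new.** Three short arguments replace both parts.

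- We never change the graph carrying the schober. One computation of morphisms between disjoint arcs shows that every S-graph gives a heart, whether or not it is related to $\mathbb S$ by flips (§5).
- A saddle connection is an extension of the simple objects of the strips it crosses. This forces all generic directions to define the same stability condition, so nothing has to be extended across walls (§6, Step 1).
- The image is closed because a limit point is reached by two straight moves, each inside one chamber (§6, Step 2).

Two hypotheses of [CHQ] turn out to be unnecessary: the exclusion of closed surfaces with one marked point, and the condition on $H^1$ at simple poles in the definition of positivity.

Gluing arc objects from local pieces is due to Christ [C] and [CHQ]. The area argument in §5 imitates the action filtration of Floer theory. The idea of varying real and imaginary parts separately comes from Bayer [Ba]. From [CHQ] we use only definitions. Besides elementary surface topology and category theory, we use the facts (Q) and (B) below, and the fact that a triangulated category with a bounded t-structure is idempotent complete [LC].

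## 2. Setting

### Surfaces and arcs

The surface $\mathbf S$ is compact, connected and oriented. It carries a nonempty set $M$ of marked points, a finite set $\Delta$ of singular points, and a line field on $\Sigma=\mathbf S\setminus(M\cup\Delta)$. Singular points may lie on $\partial\mathbf S$.

The internal arcs of a mixed-angulation, which we call *dual arcs*, join marked points. They cut $\mathbf S$ into polygons $P_v$, one for each $v\in\Delta$. The S-graph $T$ has vertex set $\Delta$ and one edge crossing each dual arc. We assume that there is an edge, since otherwise $\mathcal C=0$ and the theorem is trivial.

Half-edges at $v$ correspond to *sides* of $P_v$. Parts of $\partial\mathbf S$ do not count as sides. The half-edges are ordered counterclockwise, cyclically if $v$ is interior and linearly if $v\in\partial\mathbf S$. A *corner* is a pair $(a,a+1)$ of consecutive half-edges. An interior vertex of valency one has one corner. Points on a side are ordered by the counterclockwise orientation of $\partial P_v$.

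Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, with the lifts of the singular points added. Every S-graph lifts to a tree. An *arc* is an embedded path in $\widetilde\Sigma$ that joins two distinct singular points and meets no others, up to isotopy and deck transformations. Its image in $\mathbf S$ may cross itself.

All arcs are *graded* by a homotopy from the line field to their tangent line [HKK, §2.1]. Changing the grading gives the shifts $\gamma[n]$. A counterclockwise angle from $\alpha$ to $\beta$ at a common endpoint has a *degree* $d$, characterised as follows. The path that follows $\alpha$, turns through the angle and leaves along $\beta$ has a grading that agrees with $\alpha$ and with $\beta[d-1]$. Degrees add when angles are concatenated. The edges of an S-graph are graded so that every corner has degree $d(a,a+1)\ge1$.

An arc is *normal* with respect to $T$ if it crosses each lifted dual arc at most once. Every arc has a normal representative, which follows the geodesic in the tree. The dual arcs cut it into *segments*: a *radius* at each endpoint, and *chords* in between. The *ends* of a segment are its endpoints on sides, so a radius has one end.

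Near a crossing $x$ with the dual arc of an edge $e(x)$, the grading of the arc agrees with that of $e(x)[n(x)]$ for a unique integer $n(x)$. We write a chord as $[x,y]$ if it runs counterclockwise around $v$ from $x$ to $y$. If the corners it passes have total degree $d$, then
$$n(y)=n(x)+d-1\ \ge\ n(x).\tag{1}$$

### Differentials and stability conditions

A point $q\in\operatorname{FQuad}(\mathbf S_{\mathbf w})$ gives a flat metric with cone points $\Delta$. The framing turns the grading of an arc into a continuous *phase* $\varphi$ along it, the direction of the arc being $\pi\varphi$. The shift $[1]$ adds $1$ to the phase. The period is $Z_q(\gamma)=\int_\gamma e^{i\pi\varphi}\,ds$.

The rotation $r_\theta$ multiplies the differential by $e^{-2\pi i\theta}$ and lowers all phases by $\theta$. The boundary marked points follow the horizontal directions. This is a continuous action of $\mathbb R$ by biholomorphisms.

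Write $\mathbb H$ for the open upper half-plane. We use the standard strip decomposition ([HKK, §2]; see also [BS, §§3–4]).

**(Q)** A differential $q$ has countably many saddle connections. Suppose none is horizontal, that is, $q$ is *saddle-free*. Then the horizontal rays from the cone points cut the surface into strips and half-planes. The midlines of the strips are the dual arcs of a mixed-angulation. The edges of its S-graph $T(q)$ are the saddle connections that cross a single strip, graded with phase in $(0,1)$. The saddle-free differentials with a given mixed-angulation form an open set, called a *chamber*. The periods of the $m$ edges map it biholomorphically onto $\mathbb H^m$.

Stability conditions $(Z,\mathcal P)$ are assumed to have the support property. Rotation acts on them by $r_\theta(Z,\mathcal P)=(e^{-i\pi\theta}Z,\mathcal P(\,\cdot+\theta))$. We use the following facts ([B1, Theorem 1.2 and Proposition 5.3], [B2, Lemma 5.2]).

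**(B)** Suppose $K_0(\mathcal C)$ has finite rank. Then $\operatorname{Stab}(\mathcal C)$ is Hausdorff, and the central charge is a local biholomorphism to $\operatorname{Hom}(K_0(\mathcal C),\mathbb C)$. A stability condition is determined by $Z$ and any one heart $\mathcal P(\theta,\theta+1]$. Let $\mathcal H$ be a finite heart with $m$ simple objects. The stability conditions with heart $\mathcal H$ whose simple objects have charges in $\mathbb H$ form an open set, and these charges identify it with $\mathbb H^m$.

### Schobers and kits

The schober assigns $k$-linear stable $\infty$-categories $\mathcal V_v$ and $\mathcal N_e$ to the vertices and edges of $\mathbb S$. To a half-edge $a$ of $e$ at $v$ it assigns a functor $F_a\colon\mathcal V_v\to\mathcal N_e$ with right adjoint $G_a$. A boundary vertex has an additional *virtual* half-edge $0$, with its own adjunction $F_0\dashv G_0$. This closes the order $1,\dots,n$ into a cyclic order. The axioms are as follows.

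- **(S1)** At an interior vertex of valency one, $F_a$ is spherical. In particular, the cotwist $\operatorname{fib}(F_aG_a\to\mathrm{id})$ is an equivalence.
- **(S2)** At every other vertex, $G_a$ is fully faithful and has a right adjoint $G_a^R$. Moreover $F_aG_{a+1}$ is an equivalence, $F_aG_b=0$ for $b\ne a,a+1$, and $\ker G_{a+1}^R=\ker F_a$.
- **(S3)** Boundary vertices are not singularities of the schober: an object killed by all but one of the $F_a$ is zero.

A positive arc system kit consists of objects $L_e\in\mathcal N_e$, and objects $R_a\in\mathcal V_v$ for the non-virtual half-edges $a$. Write $L_a=L_e$ when $a$ belongs to $e$. The conditions are as follows.

- **(K1)** $F_aR_a\simeq L_a$, and $F_bR_a=0$ for non-virtual $b\neq a$.
- **(K2)** For a corner $(a,b)$ at an interior vertex, the cone of the unit $R_b\to\bigoplus_cG_cF_cR_b$ is $R_a[1-d(a,b)]$.
- **(K3)** For a corner $(a,b)$ at a boundary vertex, $F_0R_b\simeq F_0R_a[-d(a,b)]$.
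- **(K4)** $\operatorname{RHom}(L_e,L_e)$ and $\operatorname{RHom}(R_a,R_a)$ have $H^0=k$ and no negative cohomology.

*A misprint.* In [CHQ, Definition 5.4(iv)] the shift in (K3) is printed as $1-d(a,b)$. The shift above is the one for which corner morphisms have degree $d(a,b)$, as stated in [CHQ, Lemma 5.8] and used throughout that paper. With the printed shift, a single loop with $d=1$ at a boundary vertex could give $\mathcal C=\operatorname{Perf}(k[x]/x^2)$ with $|x|=0$, which has no stability conditions.

## 3. One polygon

In this section $v$ is a vertex of $\mathbb S$.

**Lemma 1.**

(a) *Let $v$ be a boundary vertex. Suppose $F_cW=0$ for all $c$ outside a cyclic interval $\{i,\dots,j\}$, and $F_{i+1}Y=\dots=F_jY=0$. Then $\operatorname{RHom}(Y,W)=0$.*

(b) *At any vertex, each corner $(a,b)$ gives an exact triangle*
$$R_a[-d(a,b)]\xrightarrow{\ c_b\ }R_b\xrightarrow{\ \mathrm{unit}\ }G_bL_b .$$

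*Proof.* (a) If $i=j$, then $W=0$ by (S3). Otherwise $\operatorname{RHom}(Y,G_jF_jW)=0$ by adjunction. By (S2), the fibre of $W\to G_jF_jW$ satisfies the hypothesis for $\{i,\dots,j-1\}$. Now use induction.

(b) At an interior vertex this is (K1) and (K2). At a boundary vertex, consider the objects killed by all $F_c$ with $c\ne a,0$. For two such objects $Y,Y'$, apply (a) to the fibre of $Y'\to G_0F_0Y'$ and the interval $\{a,\dots,n\}$. This shows that $F_0$ is fully faithful on these objects. Both $\operatorname{fib}(R_b\to G_bL_b)$ and $R_a[-d(a,b)]$ are among them, and they have isomorphic images under $F_0$ by (K3). ∎

Fix the corner maps $c_b$. For a crossing $x$ on side $a$, put $L_x=L_a[n(x)]$ and $R_x=R_a[n(x)]$. To a segment $s$ we attach an object $Y_s\in\mathcal V_v$. To each end $x$ of $s$, lying on side $a$, we attach a map $\varepsilon_x\colon F_aY_s\to L_x$.

- For a radius ending at $x$, let $Y_s=R_x$, with $\varepsilon_x$ given by (K1).
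- For a chord $[x,y]$ from side $a$ to side $b$, the corner maps compose by (1) to a map $p\colon R_x[-1]\to R_y$. Let $Y_s=\operatorname{Cone}(p)$. By Lemma 1(b) and the octahedral axiom, $Y_s$ has a filtration whose factors, from subobject to quotient, are shifts of
$$G_{a+1}L_{a+1},\ \dots,\ G_bL_b.\tag{2}$$
 Let $\varepsilon_y$ be adjoint to the last quotient map $Y_s\to G_bL_y$. Let $\varepsilon_x$ be the image of $Y_s\to R_x$ under $F_a$.

For every side $c$, these maps identify $F_cY_s$ with the direct sum of the $L_z$ over the ends $z$ on $c$. This follows from (K1), except for a chord with $a=b$. In that case $\varepsilon_y$ splits the triangle $L_y\to F_aY_s\to L_x$. Write $\iota_z$ for the inclusion of the summand $L_z$.

Now let $s,t$ be embedded segments in $P_v$ that are disjoint except possibly at $v$. Let $x$ be an end of $s$ and $y$ an end of $t$ on a common side $a$. A morphism $f\colon Y_s\to Y_t$ then has a component $\varepsilon_yF_a(f)\iota_x\colon L_x\to L_y$. Keeping only the components with $y<x$ defines
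$$\rho_{st}\colon\operatorname{RHom}(Y_s,Y_t)\longrightarrow\bigoplus_{y<x}\operatorname{RHom}(L_x,L_y).$$

**Lemma 2.** *Suppose $s$ and $t$ are radii and there is a counterclockwise angle from $s$ to $t$. Then $\operatorname{fib}\rho_{st}\simeq\operatorname{RHom}(Y_s,Y_s)[-d]$, where $d$ is the degree of the smallest such angle. In all other cases $\operatorname{fib}\rho_{st}=0$.*

*Proof.* The *shadow* of a chord is the open interval of $\partial P_v$ that it cuts off from $v$. If one segment has an end in the shadow of the other, then it is a chord whose own shadow contains no end of the other. So the following three cases cover everything.

*Case 1: two radii,* ending at $x$ on side $a$ and at $y$ on side $b$. Put $W=\operatorname{fib}(R_y\to G_bL_y)$ if $a=b$ and $y<x$, and $W=R_y$ otherwise. By adjunction, $\operatorname{fib}\rho_{st}=\operatorname{RHom}(R_x,W)$.

If there is an angle from $s$ to $t$, the corner maps give a morphism $R_x[-d]\to W$. Its cone is an extension of shifts of objects $G_cL_c$ with $c\ne a$, and $\operatorname{RHom}(R_x,-)$ kills these. If there is no such angle, then $v$ is a boundary vertex, and Lemma 1(a) applies with the interval $\{0,\dots,a-1\}$.

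*Case 2: $t=[y,y']$ runs from side $a$ to side $b$, and its shadow contains no end of $s$.* The pairs in the target of $\rho_{st}$ consist of $y'$ and any end of $s$ on side $b$. So $\rho_{st}$ is the map
$$\operatorname{RHom}(Y_s,Y_t)\to\operatorname{RHom}(Y_s,G_bL_{y'})=\operatorname{RHom}(F_bY_s,L_{y'}).$$
The other factors (2) of $Y_t$ come from sides $c$ inside the shadow. For these $F_cY_s=0$, so they contribute nothing.

*Case 3: $s=[x,x']$ runs from side $a$ to side $b$, and its shadow contains no end of $t$.* The pairs in the target consist of $x$ and any end of $t$ on side $a$. So $\rho_{st}$ is the case $Y=Y_t$ of
$$\psi_Y\colon\operatorname{RHom}(Y_s,Y)\to\operatorname{RHom}(L_x,F_aY),\qquad f\mapsto F_a(f)\,\iota_x .$$

Suppose first that (S2) holds at $v$. Let $j\colon G_{a+1}N\to Y_s$ be the first step of the filtration (2). The other factors lie in the images of functors $G_{c+1}$ with $c$ inside the shadow. For these $F_cY_t=0$, hence $G^R_{c+1}Y_t=0$. So $j$ induces a quasi-isomorphism on $\operatorname{RHom}(-,Y_t)$.

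Moreover, $F_a(j)$ identifies $F_aG_{a+1}N$ with the summand $L_x$. Indeed, $F_a$ kills all the other factors, except the last one when $a=b$, and in that case $L_x$ is the fibre of $\varepsilon_{x'}$. It remains to check that
$$F_a\colon\operatorname{RHom}(G_{a+1}N,Y)\to\operatorname{RHom}(F_aG_{a+1}N,F_aY)$$
is a quasi-isomorphism for every $Y$. This holds on the image of $G_{a+1}$, because $G_{a+1}$ and $F_aG_{a+1}$ are fully faithful. On $\ker G_{a+1}^R=\ker F_a$ both sides vanish. The counit $G_{a+1}G_{a+1}^RY\to Y$ exhibits every $Y$ as an extension of two such objects.

Suppose now that $v$ is interior of valency one. Drop the index $a$ and write $K$ for the cotwist. Then $Y_s=GN$ with $N=L_{x'}$, and $\iota_x$ is the canonical map $KN\to FGN$. For $Y=GN'$ the map $\psi_Y$ reads
$$\operatorname{RHom}(FGN,N')\to\operatorname{RHom}(KN,FGN').$$
Both sides map compatibly to $\operatorname{RHom}(KN,N')$, with fibres $\operatorname{RHom}(N,N')$ and $\operatorname{RHom}(KN,KN')$. The induced map of fibres is natural in $N'$ and sends $\mathrm{id}_N$ to $\mathrm{id}_{KN}$. By Yoneda it is given by the equivalence $K$.

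Thus the exact functor $Q(Y)=\operatorname{Cone}\psi_Y$ kills $GL$. Lemma 1(b) gives $Q(R)\simeq Q(R)[-d]$ with $d\ge1$. By (K4), the cohomology of $Q(R)$ is bounded below. Hence $Q(R)=0$, and so $Q(Y_t)=0$. ∎

## 4. Objects from arcs

A *lax section* $X$ consists of objects $X_v\in\mathcal V_v$ and $X_e\in\mathcal N_e$, and maps $F_aX_v\to X_e$ for the non-virtual half-edges. Lax sections form a stable $\infty$-category in which cones are computed componentwise. The global sections are those for which all these maps are equivalences. Virtual half-edges do not affect this limit. For global sections,
$$\operatorname{RHom}(X,X')=\operatorname{fib}\Big(\bigoplus_v\operatorname{RHom}(X_v,X'_v)\xrightarrow{\ D\ }\bigoplus_e\operatorname{RHom}(X_e,X'_e)\Big),\tag{3}$$
where $D$ is the difference of the two restrictions to each edge.

Put an arc $\gamma$ in normal position with respect to $\mathbb S$. Define a global section $X_\gamma$ by
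$$(X_\gamma)_v=\bigoplus_{s\subset P_v}Y_s,\qquad (X_\gamma)_e=\bigoplus_{e(x)=e}L_x,$$
with structure maps given by the $\varepsilon_x$. For the edges of $\mathbb S$, these are by definition the generators of $\mathcal C$.

Multiplying one map $\varepsilon_x$ by a nonzero scalar does not change $X_\gamma$ up to isomorphism, since we can rescale all summands on one side of that end. So signs are irrelevant, and $X_{\gamma[1]}\simeq X_\gamma[1]$.

**Lemma 3.** *Let $\alpha,\beta$ leave a singular point of $\widetilde\Sigma$ through distinct lifted sides of $\mathbb S$, and let the counterclockwise angle from $\alpha$ to $\beta$ have degree $0$. There is a morphism $f_{\alpha\beta}\colon X_\alpha\to X_\beta$ with cone $X_\gamma$, where $\gamma$ is the arc that follows $\alpha[1]$, the angle, and $\beta$. For two successive such angles at the same point, $f_{\beta\delta}f_{\alpha\beta}=f_{\alpha\delta}$.*

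*Proof.* Let $v$ be the singular point. Let $x,y$ be the first crossings of $\alpha,\beta$, and let $b$ be the side of $y$. For $Y\in\mathcal V_v$, write $Y^!$ for the lax section whose only nonzero component is $Y$.

Projection to the first radius gives a morphism $\mathrm{out}\colon X_\alpha\to R_x^!$. Put $W=\operatorname{fib}(R_y\to G_bL_y)$. The corner map $c_b\colon W\to R_y$, with the canonical null-homotopy of $F_bW\to L_y$, gives a morphism $\mathrm{in}\colon W^!\to X_\beta$. Write the composite $p\colon R_x\to R_y$ of the corner maps as $c_b\,p'$, and set
$$f_{\alpha\beta}=\mathrm{in}\circ p'\circ\mathrm{out}.$$
The composition law holds because $\mathrm{out}\circ\mathrm{in}=c_b$ for the arc $\beta$.

At the vertices, $\operatorname{Cone}(f_{\alpha\beta})$ has the summands of $X_\alpha[1]$ and $X_\beta$, except that the two radii are replaced by $\operatorname{Cone}(p)$. These are the summands of $X_\gamma$.

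To read off the structure maps, use the two morphisms from $\operatorname{Cone}(f_{\alpha\beta})$ to $X_\alpha[1]$ and to $\operatorname{Cone}(\mathrm{in})$. The latter is $X_\beta$ with $R_y$ replaced by $G_bL_y$, whose structure map is the counit. The two morphisms identify each edge component of the cone with $(X_\alpha)_e[1]\oplus(X_\beta)_e$. Under this identification the structure maps are $\varepsilon_x$ and $\varepsilon_y$ on $\operatorname{Cone}(p)$, and are unchanged on the other summands. ∎

**Proposition 4.** *Let $v$ be a singular point of $\widetilde\Sigma$ other than the endpoints of $\gamma$, and orient $\gamma$ so that $v$ is on its left. Drag an interior point of $\gamma$ to $v$. This cuts $\gamma$ into a first part $\alpha$ and a second part $\beta$, with the induced gradings. Then there is an exact triangle*
$$X_\beta\to X_\gamma\to X_\alpha\to X_\beta[1].$$

*Proof.* The three arcs bound a triangle in $\widetilde\Sigma$ whose interior angles $\beta\to\gamma\to\alpha\to\beta[1]$ have degree $0$. Any two triples of graded sides with this property differ by a power of the rotation $(\beta,\gamma,\alpha)\mapsto(\gamma,\alpha,\beta[1])$. The claim is invariant under this rotation.

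The three vertices span a possibly degenerate tripod in the lift of $\mathbb S$. Let $w$ be its centre. If $w$ is one of the three vertices, we may rotate so that $w=v$. Then Lemma 3 applies to $\alpha[-1]$ and $\beta$.

Otherwise, let $\omega_1,\omega_2,\omega_3$ be the arcs from $w$ to the three vertices, in counterclockwise order. Grade them so that the angles between them have degree $0$. They leave $w$ through distinct sides, so Lemma 3 gives morphisms with $f_{13}=f_{23}f_{12}$. The cone of $f_{ij}$ is the object of the side $\gamma_{ij}$ that follows $\omega_i[1]$ and $\omega_j$. The angles $\gamma_{12}\to\gamma_{13}\to\gamma_{23}\to\gamma_{12}[1]$ therefore have degree $0$. The octahedral axiom gives the required triangle. ∎

**Corollary 5.** *Let $T$ be any S-graph, and let $\gamma$ be normal with respect to $T$. Then $X_\gamma$ is an iterated extension of the objects $X_{e(x)}[n(x)]$, one for each crossing $x$ with a dual arc of $T$.*

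*Proof.* If there is only one crossing, then $\gamma=e(x)[n(x)]$. Otherwise, cut $\gamma$ at a chord $[x,y]$ by dragging the chord to the singular point of its polygon. The two pieces are normal, and their crossings partition those of $\gamma$. Apply Proposition 4 and use induction. ∎

In this proof, the piece containing $y$ gives the subobject $X_\beta$.

## 5. Hearts

**Proposition 6.** *Let $\gamma,\delta$ be arcs whose interiors are embedded and disjoint in $\mathbf S$. Then $\operatorname{RHom}(X_\gamma,X_\delta)$ is a finite iterated extension of complexes $\operatorname{RHom}(R_a,R_a)[-d]$. There is one for each pair consisting of a radius of $\gamma$ and a radius of $\delta$ with a counterclockwise angle from the first to the second. The integer $d$ is the degree of the smallest such angle.*

*Proof.* Remove innermost bigons to make both arcs normal with respect to $\mathbb S$ while keeping them disjoint. In (3), the source of $D$ is a sum over pairs $(s,t)$ of segments of $\gamma$ and $\delta$ in a common polygon. The target is a sum over pairs $(x,y)$ of crossings of $\gamma$ and $\delta$ with a common dual arc.

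Form a directed graph whose vertices are the pairs $(s,t)$ and whose arrows are the pairs $(x,y)$. Each $(x,y)$ adjoins one pair $(s,t)$ on each side of its dual arc, and the two sides order $x$ and $y$ oppositely. Direct the arrow towards the side on which $y<x$.

We claim that this graph has no directed cycle. Since $M\ne\emptyset$, an area form on $\mathbf S\setminus M$ has a primitive $\lambda$. Choose base points on $\gamma$ and $\delta$. Let $A(x,y)$ be the integral of $\lambda$ over the path that follows $\gamma$ from its base point to $x$, the dual arc from $x$ to $y$, and $\delta$ from $y$ to its base point.

Suppose that $(x,y)$ enters the vertex $(s,t)$ and $(x',y')$ leaves it, so that $y<x$ and $x'<y'$ in that polygon. Then $A(x',y')-A(x,y)$ is the integral of $\lambda$ over the loop
$$x\xrightarrow{\ s\ }x'\xrightarrow{\ \text{side}\ }y'\xrightarrow{\ t\ }y\xrightarrow{\ \text{side}\ }x.$$
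Both side intervals are traversed counterclockwise. If they do not overlap, the loop is simple and positively oriented. If they overlap, then $y$ and $x'$ both precede $x$ and $y'$ on one side. The loop is then the sum of two positively oriented simple loops, one through $s$ and one through $t$. By Stokes' theorem, $A(x',y')>A(x,y)$ in both cases. This proves the claim.

Group each summand $(x,y)$ of the target with the head of its arrow. By the claim, $D$ is block triangular. Its diagonal blocks are the maps $\rho_{st}$, up to signs on the target summands. So $\operatorname{fib}D$ is an iterated extension of the complexes $\operatorname{fib}\rho_{st}$, which Lemma 2 computes. ∎

**Proposition 7.** *Let $T$ be any S-graph.*

(a) *The objects $X_e$, for $e$ an edge of $T$, are the simple objects of a finite heart $\mathcal H_T\subset\mathcal C$. In particular, they form a basis of $K_0(\mathcal C)$.*

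(b) *If $X_\gamma$ is a simple object of $\mathcal H_T$, then $\gamma$ is an edge of $T$, with its given grading.*

*Proof.* (a) Apply Proposition 6 to two distinct edges, or to an edge and a parallel copy of it. Every angle contains a corner of $T$, and so has positive degree. The only exception is one thin angle of degree $0$ from an edge to its copy. By (K4), and since $X_e\neq0$,
$$\operatorname{Hom}^{<0}(X_e,X_f)=0,\qquad \operatorname{Hom}(X_e,X_f)=\begin{cases}k&e=f,\\0&e\ne f.\end{cases}$$

The rest is the standard argument for simple-minded collections. Every object of the triangulated category generated by the $X_e$ has a finite filtration with factors of the form $X_e[m]$. Suppose $X_e[m]$ directly precedes $X_f[m']$ and $m<m'$. The connecting map $X_f[m']\to X_e[m+1]$ is zero or invertible, so the two factors can be swapped or cancelled. We can therefore make the shifts non-increasing.

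By [B1, Lemma 3.2], the extension closure $\mathcal H_T$ of the $X_e$ is the heart of a bounded t-structure on this category. Each nonzero object of $\mathcal H_T$ contains some $X_f$, and each nonzero map $X_f\to X_e$ is invertible. So the $X_e$ are its simple objects.

By Corollary 5, the generated category does not depend on $T$. It is idempotent complete by [LC], so it equals $\mathcal C$.

(b) Make $\gamma$ normal with respect to $T$, and take cohomology with respect to $\mathcal H_T$. Let $N$ be the largest value of $n(x)$. Choose a maximal run of consecutive crossings with $n(x)=N$, and cut $\gamma$ at the chords bounding this run. There are at most two.

By (1), at each cut the piece containing the run gives the subobject. By Corollary 5, all the objects involved have cohomology in degrees $\ge-N$. So $H^{-N}$ of the run injects into $H^{-N}(X_\gamma)$. The former is a nonempty extension of simple objects, so $H^{-N}(X_\gamma)\ne0$. As $X_\gamma\in\mathcal H_T$, this forces $N=0$.

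The dual argument, with quotients, shows that the smallest value of $n(x)$ is also $0$. By Corollary 5, the length of $X_\gamma$ is now the number of crossings. So there is exactly one crossing, and $\gamma$ is an edge of $T$. ∎

## 6. Proof of the theorem

### Step 1. Construction of $\Phi$

Fix $q$, and call $\theta$ *generic* if $r_\theta q$ is saddle-free. All but countably many $\theta$ are generic. For generic $\theta$, put $\mathcal H_\theta=\mathcal H_{T(r_\theta q)}$. Its simple objects are given by saddle connections of $q$ with phases in $(\theta,\theta+1)$.

Define $Z$ on these simple objects by their periods. Periods add when an arc is cut, so Corollary 5 gives $Z(X_\gamma)=Z_q(\gamma)$ for every arc $\gamma$. Hence $Z$ does not depend on $\theta$. By (B), there is a stability condition $\sigma^\theta=(Z,\mathcal P^\theta)$ with $\mathcal P^\theta(\theta,\theta+1]=\mathcal H_\theta$.

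A saddle connection with phase in $(\theta,\theta+1)$ crosses the strips of $r_\theta q$ without turning back. So it is normal, and all its $n(x)$ vanish. Corollary 5 gives
$$X_\gamma\in\mathcal H_\theta\quad\text{for every saddle connection }\gamma\text{ with phase in }(\theta,\theta+1).\tag{4}$$

**Claim.** *If $\gamma$ is a saddle connection of phase $\varphi$, then $X_\gamma$ is $\sigma^\theta$-semistable of phase $\varphi$.*

After a shift, we may assume $\theta<\varphi<\theta+1$. The object $X_\gamma$ is nonzero because its central charge is nonzero. Let $0\to E'\to X_\gamma\to E\to0$ be exact in $\mathcal H_\theta$, with $E\ne0$. Choose a generic $\theta'\in(\theta,\varphi)$.

By (4), each simple object of $\mathcal H_\theta$ lies in $\mathcal H_{\theta'}$ or in $\mathcal H_{\theta'}[-1]$. So $E'$ and $E$ have $\mathcal H_{\theta'}$-cohomology in degrees $0$ and $1$. Also $X_\gamma\in\mathcal H_{\theta'}$ by (4), so $E=\operatorname{Cone}(E'\to X_\gamma)$ has cohomology in degrees $-1$ and $0$. Hence $E\in\mathcal H_{\theta'}$, and the phase of $Z(E)$ lies in $(\theta',\theta+1)$. Letting $\theta'$ tend to $\varphi$ shows that this phase is at least $\varphi$. This proves the claim.

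For any generic $\theta'$, the claim gives $\mathcal H_{\theta'}\subset\mathcal P^\theta(\theta',\theta'+1]$. Nested hearts are equal, so $\sigma^{\theta'}=\sigma^\theta$. Define $\Phi(q)$ to be this common stability condition.

The map $\Phi$ commutes with rotations. By (Q) and (B), it maps each chamber biholomorphically onto an open set. The rotated chambers cover $\operatorname{FQuad}(\mathbf S_{\mathbf w})$, so $\Phi$ is a local biholomorphism.

### Step 2. The image of a component is a component

Let $\mathcal Q$ be a component of $\operatorname{FQuad}(\mathbf S_{\mathbf w})$. Its image is open and connected, so it suffices to show that it is closed. Let $\sigma$, with central charge $Z$, lie in the closure. Since $K_0(\mathcal C)$ is countable, we may rotate $\sigma$ so that
$$\operatorname{Re}Z(\xi)=0\ \Longrightarrow\ Z(\xi)=0\qquad\text{for all }\xi\in K_0(\mathcal C).\tag{5}$$

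Choose an open neighbourhood $U$ of $\sigma$ that the central charge maps homeomorphically onto $B_1+iB_2$, where $B_1,B_2$ are balls in $\operatorname{Hom}(K_0(\mathcal C),\mathbb R)$. By uniqueness of path lifting, a path that starts in $U$ and has central charges in $B_1+iB_2$ stays in $U$.

Take $U$ so small that all its slicings are at distance less than $1/2$ from that of $\sigma$. Suppose $E\neq0$ is semistable for some point of $U$. Then its $\sigma$-semistable factors have phases in an open interval of length $1$, so
$$Z(E)\ne0.\tag{6}$$

Pick $q\in\mathcal Q$ with $\Phi(q)\in U$. After a small rotation, $q$ is saddle-free. Move the real part of its central charge linearly to $\operatorname{Re}Z$. The imaginary part is unchanged, so this move takes place inside the chamber of $q$. We reach $q'\in\mathcal Q$ with $\Phi(q')\in U$ and $\operatorname{Re}Z_{q'}=\operatorname{Re}Z$.

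Suppose $q'$ had a vertical saddle connection $\gamma$. Then $X_\gamma$ would be $\Phi(q')$-semistable with $\operatorname{Re}Z(X_\gamma)=0$, contradicting (5) and (6). So $r_{1/2}q'$ is saddle-free.

Using the chamber of $r_{1/2}q'$, we can now move $\operatorname{Im}Z_{q'}$ linearly to $\operatorname{Im}Z$ while keeping the real part fixed. We reach $q''\in\mathcal Q$ such that $\Phi(q'')$ lies in $U$ and has central charge $Z$. Hence $\Phi(q'')=\sigma$.

### Step 3. $\Phi$ is injective on each component

Suppose $\Phi(q)=\Phi(q')$. After a common rotation, both differentials are saddle-free. Their hearts agree, so $T(q)=T(q')=:T$ by Proposition 7(b). Their periods agree too. By (Q), it remains to show that the mixed-angulations agree when $q$ and $q'$ lie in the same component.

Each component of $\mathbf S\setminus T$ is a disc with one interior marked point, or a collar of a circle or interval in $\partial\mathbf S$. So the dual arcs of $q'$ are obtained from those of $q$ by sliding their endpoints along $\partial\mathbf S$.

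At a boundary marked point, the horizontal trajectories of phase $0$ define a germ of a graded curve. Its isotopy class is constant on chambers and along rotations. It is therefore the same for $q$ and $q'$. On the other hand, consecutive marked points are separated by a half-plane. So sliding the endpoint of a dual arc by $j$ marked points changes its phase at that endpoint by $\pm j$. Hence $j=0$ at every endpoint, and $q=q'$.

### Step 4. Components with the same image

If an S-graph $T$ occurs in two components, then their images share the stability conditions of the chamber of $\mathcal H_T$. By Step 2, the images coincide.

Conversely, suppose the images coincide. Let $q$ be saddle-free in the first component, and choose $q'$ in the second with $\Phi(q')=\Phi(q)$. This stability condition has no semistable object of integer phase. By the Claim, $q'$ is saddle-free. By Proposition 7(b), $T(q')=T(q)$. So the same S-graphs occur in both components. This completes the proof. ∎

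## 7. Two remarks on flips

**Flips are simple tilts.** A flip $T\to T'$ at an edge $e$ replaces $e$ by $e[\pm1]$. It replaces each other edge $f$ by an arc that crosses the dual arc of $f$ once, otherwise crosses only the dual arc of $e$, and has all $n(x)=0$.

Take the sign $+$; the other case is dual. By Corollary 5, $\mathcal H_{T'}$ is the tilt of $\mathcal H_T$ at the torsion-free class $\mathcal H_T\cap\mathcal H_{T'}[-1]$, which contains $X_e$. For an object of this class and $f\ne e$, the coefficient of $[X_f]$ in $K_0(\mathcal C)$ is both $\ge0$ and $\le0$. So the class is $\langle X_e\rangle$. Hence $\Phi$ extends the embedding of exchange graphs in [CHQ].

**Connectivity by flips.** We neither use nor claim that the chambers of one component are connected by flips. This can fail even with two marked points. Take a flat cylinder with two singular points of weight $0$, and let $q$ be saddle-free. Along any path from $q$ to $r_1q$, the imaginary part of the circumference changes sign. When it vanishes, there are two horizontal saddle connections. So the path cannot be moved to one that meets only one horizontal saddle connection at a time, as [CHQ, Proposition 6.5] would require. The proof above covers this case without change.
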